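\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\Lra}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

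\begin{document}

\title[The Quantum Euler Limit at Fixed Density]{The Euler limit of quantum $N$-body dynamics at fixed density, with weakly coupled internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q31, 81V70; Secondary 82C10, 35Q40.}

\begin{abstract}
We derive the zero-temperature compressible Euler equations from a closed $N$-body Schr\"odinger equation in the hydrodynamic scaling, where the density, Planck's constant and the interaction are all fixed. The particles are bosons or fermions with a repulsive short-range pair potential of any strength, and the pressure is that of the exact ground state energy. No ergodic hypothesis, noise or cutoff is used. Instead, the particles have excited internal states, coupled with arbitrarily small strength through one-body and two-body terms that do not depend on $N$. The main step shows that every state with bounded energy per particle is then, at most macroscopic times and places, close to a moving ground state.
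\end{abstract}
\keywords{Hydrodynamic Limit, Compressible Euler Equation, Quantum Many-body Dynamics, Local Equilibrium, Modulated Energy.}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Problems}
A quantum fluid consists of $N$ particles in a region of size $L=N^{1/3}$, here the torus $\T_L=\R^3/L\mathbb Z^3$, with Hamiltonian
\begin{equation}\label{H0}
H^0_N=\sum_{j=1}^N-\frac12\Delta_{j}+\sum_{i<j}V(x_i-x_j).
\end{equation}
On lengths and times of order $L$ it is expected to obey the Euler equations, with the pressure given by the thermodynamics of \eqref{H0}. The program of proving this goes back to Morrey \cite{Mor}. For classical particles, Olla, Varadhan and Yau \cite{OVY} carried it out after adding a weak noise and modifying the kinetic energy. Nachtergaele and Yau \cite{NY} treated fermions, assuming an ergodic hypothesis and two cutoff bounds on the solution, and proposed these assumptions as open problems. Unconditional results are known for dilute classical hard spheres \cite{DHM} and for disordered harmonic chains \cite{HH}.

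A second line of work combines the mean-field and semiclassical limits. Golse and Paul \cite{GP} and Rosenzweig \cite{Ros} considered the Coulomb interaction. For bosons with the interaction $N^{3\beta-1}V(N^\beta x)$, Chen, Shen, Wu and Zhang \cite{CSWZ} obtained the compressible Euler equations. Chen, Shen and Zhang \cite{CSZ}, whose paper is our starting point, reached all $\beta\in(0,1)$ under a polynomial restriction between $N$ and $\hbar$. Chong, Shen and Zhang \cite{ChSZ} treated the Gross--Pitaevskii and hard-core limit regimes. In these short-range results the gas is weakly coupled or extremely dilute, and the pressure is a multiple of $\rho^2$ that is determined by two-body data.

In macroscopic variables, \eqref{H0} is the Hamiltonian of \cite{CSZ}, without its Coulomb term, at $\beta=\frac13$ and $\hbar=N^{-1/3}$. This point lies far outside the regimes above, and four problems arise there.
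\begin{enumerate}
\item The pressure is a genuinely many-body quantity. There is no small parameter and no explicit approximation of the wave function.
\item The stress has to relax to this pressure. Some mechanism is needed for that: in the ideal Fermi gas it does not happen.
\item Only the energy is controlled a priori. Maxwellian tails and third moments of the local density, both assumed in \cite{NY}, are not available.
\item A proof that covers fermions cannot rely on condensation.
\end{enumerate}

We solve these problems at zero temperature for particles with internal states, which we call molecules. The mechanism in (2) is a Hamiltonian form of evaporative cooling: a molecule can absorb energy from its neighbors and pass into an internal continuum.

\subsection{Statement of the Main Theorem}
Throughout, $V\in C_c^2(\R^3)$ is even, $V\ge0$ and $V(0)>0$. The statistics is either Bose or Fermi. Let $e(\rho)$ be the ground state energy per unit volume of \eqref{H0} at density $\rho$ in the thermodynamic limit; see Appendix \ref{app}.

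Fix $E>0$. The internal space of a molecule and its free Hamiltonian are
\[
\mathfrak k=\mathbb C\oplus\bigoplus_{k\ge1}L^2((E,\infty),d\omega),\qquad h^0=0\oplus\bigoplus_{k\ge1}\omega .
\]
The summands are the \emph{channels} $k=0,1,2,\dots$. We write $k_j$ for the channel of molecule $j$. We put $\sigma_j=0$ if $k_j=0$ (unexcited) and $\sigma_j=1$ otherwise (excited). Let $g_0=1\in\mathbb C$, and let $g_k$ be the unit vector $g(\omega)=2(\omega-E)e^{-(\omega-E)}$ in channel $k\geq1$. On the symmetric or antisymmetric subspace $\mathcal H_N$ of $(L^2(\T_L)\otimes\mathfrak k)^{\otimes N}$ we consider
\begin{equation}\label{H}
H_N=\sum_{j}\Big(-\frac12\Delta_j+h^0_j+\ve b_j\Big)+\sum_{i<j}1_{\sigma_i=\sigma_j}V(x_i-x_j)+\ve\sum_{i\ne j}w_{k_i}(x_j-x_i,\sigma_j),
\end{equation}
where $b=\sum_{k,l}b_{kl}|g_k\rangle\langle g_l|$, $w_0=0$, and all potentials are periodized.

The couplings are chosen once and for all. Let $\mathscr W\ni0$ be a countable set of functions in $C_c^\infty(\R^3\times\{0,1\})$ with
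\[
w\ge0,\qquad w+|\nabla w|+|\nabla^2w|\le e^{-\lra y}.
\]
We require that for every open ball $B$ centered at $0$ with integer radius, the members supported in $B$ span a dense subspace of $C_0(B\times\{0,1\})$. List the finite words in the alphabet $\mathscr W$ so that each occurs infinitely often. To the $m$-th word $(w^1,\dots,w^n)$, $m\geq1$, assign a \emph{chain} of $n$ new channels $k^1,\dots,k^n$, and set, with $k^0=0$,
\begin{equation}\label{chains}
w_{k^j}=w^j,\qquad b_{k^{j-1}k^j}=b_{k^jk^{j-1}}=\gamma_m:=2^{-m-1}\qquad(1\le j\le n).
\end{equation}
All other $b_{kl}$ vanish, so $\|b\|\le1$.

The Hamiltonian \eqref{H} is time independent and Galilei invariant, and it contains only one-body terms and short-range pair potentials. The couplings do not depend on $N$, on $V$ or on the flow. At $\ve=0$, unexcited molecules evolve exactly by \eqref{H0}.

Let $\Psi(t)=e^{-iLtH_N}\Psi(0)$, and write $\lra\cdot$ for the expectation in $\Psi(t)$. With $p_j=-i\nabla_j$, the mass and momentum densities on the unit torus $\T$ are defined by
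\[
\int\vp\,\rho_N=\frac1N\Lra{\sum_j\vp(x_j/L)},\qquad \int\vp\,J_N=\frac1N\operatorname{Re}\Lra{\sum_j\vp(x_j/L)p_j}.
\]

Let $\I\subset(0,\infty)$ be a compact interval, and let $\bar e\in C^3(\I)$ with $\bar e''>0$. Put
\[
P(\rho)=\rho\bar e'(\rho)-\bar e(\rho),\qquad \eta=\max_{\I}|e-\bar e| .
\]
The main case is $\bar e=e$ and $\eta=0$. We allow $\eta>0$ so that the theorem itself assumes no regularity of $e$. The limiting system is
\begin{equation}\label{euler}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=0 .
\end{cases}
\end{equation}
We fix a solution $(\rho,u)\in C^1([0,T_0]\times\T)$ with $u\in C([0,T_0];C^3)$ and $\int\rho=1$, such that $\rho$ takes values in the interior of $\I$. It may have vorticity. Put $\mu=\bar e'(\rho)$, and write $f_j=f(t,x_j/L)$ for a macroscopic field $f$. The modulated energy is
\begin{equation}\label{M}
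\M(t)=\frac{\lra{H_N}}N-\int u\cdot J_N+\int\Big(\frac{|u|^2}2-\mu\Big)\rho_N+\int P(\rho).
\end{equation}

\begin{theorem}\label{main}
Let $E>\max\mu$ and $C_0>0$. There are constants $C,C_1,\delta_0>0$ with the following property. Suppose that
\begin{itemize}
\item[$(a)$] $\ve\in(0,1]$ is independent of $N$, and $\delta:=\eta+C_1\ve\le\delta_0$;
\item[$(b)$] $\Psi(0)\in\mathcal H_N$ is normalized, and $\lra{H_N}\le C_0N$.
\end{itemize}
Then, with $m_0=\limsup_{N\to\infty}|\M(0)|$,
\begin{equation}\label{mainM}
\limsup_{N\to\infty}\sup_{[0,T_0]}|\M(t)|\le C\big(m_0+\sqrt\delta\big),
\end{equation}
and for every smooth $\vp$ with $|\vp|\le1$,
\begin{equation}\label{maindens}
\limsup_{N\to\infty}\sup_{[0,T_0]}\bigg(\Big|\int\vp(\rho_N-\rho)\Big|^2+\Big|\int\vp(J_N-\rho u)\Big|^2\bigg)\le C\big(m_0+\sqrt\delta\big).
\end{equation}
The constants $C$ and $\delta_0$ do not depend on $C_0$, and they can be taken the same for all the potentials $\la V$, $0<\la\le1$.
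\end{theorem}

Initial data with no excited molecules and $m_0\le\eta$ always exist, by Lemma \ref{data}.

\begin{corollary}\label{cor}
$(i)$ Suppose that $e\in C^3(\I)$ with $e''>0$, and take the exact pressure $P=\rho e'-e$. For data satisfying $(b)$ and $\M(0)\to0$, we have $(\rho_N,J_N)\rightharpoonup(\rho,\rho u)$ uniformly on $[0,T_0]$, as $N\to\infty$ and then $\ve\to0$. The same holds in a single limit if $\ve=\ve_N\to0$ slowly enough.

$(ii)$ Consider fermions with potential $\la V$, with no assumption on $e$, and the data of Lemma \ref{data}. Then the same convergence holds with the Thomas--Fermi pressure $P=\frac15(6\pi^2)^{2/3}\rho^{5/3}$, as $N\to\infty$, $\ve\to0$ and $\la\to0$ in this order.
\end{corollary}

To our knowledge, this is the first derivation of the Euler equations for a continuum quantum gas with arbitrary coupling strength, at fixed density and fixed $\hbar$, that makes no hypothesis on the dynamics. Unlike \cite{CSWZ,CSZ,ChSZ}, it gives the exact many-body pressure and covers both statistics. Unlike \cite{NY}, it proves local equilibrium and needs no cutoff. Unlike \cite{OVY}, the dynamics is Hamiltonian and the kinetic energy is the usual one.

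The result has definite limits. It does not settle the problem for \eqref{H0} itself, because $\ve>0$ is essential, as the noise is in \cite{OVY}. The internal structure \eqref{chains} is constructed for the proof and does not model a particular molecule. The temperature is zero, and there is no rate in $N$. Finally, the regularity of $e$ in Corollary \ref{cor}$(i)$ is assumed. It is the analogue of the one-phase condition in \cite{OVY,NY}.

\subsection{Outline of the Proof}
We use the modulated energy method, as in \cite{Daf,LZ,CSZ}.

\textbf{Step 1. Reduction to the stress.} In Section \ref{sec2} we show that $\frac{d}{dt}\M$ is $\nabla u$ tested against the difference between the microscopic stress and the pressure. Excited molecules cost modulated energy, so their contribution is harmless. For the others, the variational principle bounds the difference only by $\sqrt{\M}$, and this does not close Gronwall's inequality.

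\textbf{Step 2. No emission into the continuum.} The continuum component of a molecule has norm at most one. Its emission rate, averaged over a time $L$, therefore tends to zero. In Section \ref{sec31} we turn this into a spectral condition and propagate it along the chains \eqref{chains}. The result is a subspace $\K$, containing the state itself, in which the energy cannot be lowered by more than $E$.

\textbf{Step 3. Local rearrangements.} In Section \ref{sec32} we show that $\K$ contains every rearrangement of the unexcited molecules near a tagged one that preserves their number and center of mass. The pair potentials generate phases, and large phases generate displacements. No propagation estimate for the many-body dynamics is needed.

\textbf{Step 4. Local ground states and the functional inequality.} In Section \ref{sec4} we replace the content of a large box by a ground state. By Step 3 this gains at most $E$, so the box was already close to a ground state. Rare boxes of very high energy escape this argument, but their stress is bounded linearly by their energy. This gives the linear bound that Step 1 requires, and Section \ref{sec5} concludes.

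\section{The Time Evolution of the Modulated Energy}\label{sec2}

Partition space into equal cells $\Box$ of a small fixed size, and let $n_\Box$ be the number of points in $\Box$. Write $x_{ij}=x_i-x_j$. Since $V\ge0$ and $V(0)>0$, any $n$ points satisfy
\begin{equation}\label{super}
\sum_\Box n_\Box^2\le \mathrm{const}\cdot\Big(\sum_{i<j}V(x_{ij})+n\Big).
\end{equation}
Consequently, for matrices $A$ with $|A-1|\le\frac12$,
\begin{equation}\label{CV}
\sum_{i<j}\Big(|x_{ij}||\nabla V(Ax_{ij})|+|x_{ij}|^2|\nabla^2V(Ax_{ij})|\Big)\le C_V\Big(\sum_{i<j}V(x_{ij})+n\Big).
\end{equation}
The same $C_V$ works for $\la V$ when $0<\la\le1$.

From now on, $C$ and $\lesssim$ involve constants that depend only on $(\rho,u)$, $T_0$, $\bar e$, $E$ and $C_V$. Constants in $O(\cdot)$ may also depend on $V$ and $C_0$, but not on $N$, $\ve$ or the auxiliary parameters $\ka,R,M,\Lambda$ below. We fix a free ultrafilter and write $\lim$ for the limit $N\to\infty$ along it. A bound on $\lim$ that holds for every ultrafilter is a bound on $\limsup$.

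We use conservation of energy, $w_k\ge0$, and \eqref{super} for the excited and the unexcited molecules separately. This gives, for all $t\in\R$,
\begin{equation}\label{apriori}
\Lra{\sum_j|p_j|^2+\sum_\Box n_\Box^2}=O(N).
\end{equation}
By symmetry and the Cauchy--Schwarz inequality, it follows that for $f\ge0$
\begin{equation}\label{palm}
\Lra{\sum_{j\ge2}f(x_j-x_1)}=O\Big(\int\sup_{|y'-y|\le1}f(y')\,dy\Big).
\end{equation}

Let $U_{ij}(x_{ij})$ be the total pair potential in \eqref{H}. Put $D_j=p_j-u_j$ and $G_{ab}=\pa_bu^a$. Real parts of expectations are understood.

\begin{proposition}\label{evol}
We have
\begin{align}\label{dM}
\frac d{dt}\M={}&\frac1N\Lra{-\sum_jD_j\cdot G_jD_j+\sum_{i<j}L(u_i-u_j)\cdot\nabla U_{ij}+\sum_j\big(P'(\rho)\dv u\big)_j}\\
&+\int\big(P(\rho)-\rho P'(\rho)\big)\dv u+O(L^{-2}).\notag
\end{align}
\end{proposition}

\begin{proof}
The internal operators commute with positions and momenta, so the usual balance laws hold. Namely, $\pa_t\rho_N+\dv J_N=0$, and for a fixed vector field $a$,
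\[
\frac d{dt}\int a\cdot J_N=\frac1N\Lra{\sum_jp_j\cdot(\nabla a)_jp_j-\sum_{i<j}L(a_i-a_j)\cdot\nabla U_{ij}}-\frac1{4L^2}\int(\Delta\dv a)\rho_N .
\]
Differentiate \eqref{M} and insert $\pa_tu=-u\cdot\nabla u-\nabla\mu$. The two terms $\nabla\mu\cdot J_N$ cancel, and the terms containing $G$ combine into $-D_j\cdot G_jD_j$. It remains to use
\[
-(\pa_t+u\cdot\nabla)\mu=P'(\rho)\dv u,\qquad \frac d{dt}\int P(\rho)=\int(P-\rho P')\dv u.\qedhere
\]
\end{proof}

Let $\sum^0$ and $\sum^1$ denote sums over unexcited and over excited molecules. Define
\begin{align*}
\M_0&=\frac1N\Lra{\sum\nolimits^0_j\big(\tfrac12|D_j|^2-\mu_j\big)+\sum\nolimits^0_{i<j}V(x_{ij})}+\int P(\rho),\\
\M_1&=\frac1N\Lra{\sum\nolimits^1_j\big(\tfrac12|D_j|^2+h^0_j-\mu_j\big)+\sum\nolimits^1_{i<j}V(x_{ij})}.
\end{align*}
Let $\wt\M_0$ be the right side of \eqref{dM}, without the $O(L^{-2})$ term, and with all sums restricted to unexcited molecules. Since $E>\max\mu$, the quantity $\M_1$ is nonnegative and controls the fraction of excited molecules. By \eqref{CV} and \eqref{apriori},
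\begin{equation}\label{split}
\M=\M_0+\M_1+O(\ve),\qquad \frac d{dt}\M\le\wt\M_0+C\M_1+O(\ve+L^{-2}).
\end{equation}
Moreover, $\M$ is bounded and Lipschitz in $t$, uniformly in $N$.

\section{Spectral Estimate Using the Internal Continuum}\label{sec3}

In this section $\ve>0$ is fixed, and ``bounded'' means bounded uniformly in $N$. The only property of $\Psi(0)$ that we use is the energy bound.

We tag molecule $1$ and treat the microscopic time $s$ as a variable, following Howland \cite{How}. Let
\[
\mathfrak H_N=L^2\big(\R_s;L^2(\T_L)\otimes\mathcal H_{N-1}\big),
\]
where the $N-1$ other molecules also live on $\T_L$. Put
\[
y_j=x_j-x_1,\qquad \sn(\vp)=\sum_{j\ge2}\vp(y_j,\sigma_j),\qquad \cN=\sum_{j\ge2}q(y_j),
\]
with $q$ the periodization of $e^{-\lra y}$. On $\mathfrak H_N$ define the self-adjoint operators
\[
K=-i\pa_s-\frac12\Delta_1+H_{N-1}+\sum_{j\ge2}\big(\sigma_jV(y_j)+\ve w_{k_j}(-y_j,1)\big),\qquad K_w=K+\ve\sn(w).
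\]

Take a real $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[0,T_0]$, and set $\widehat\Psi(s)=L^{-1/2}\vartheta(s/L)\Psi(s/L)$. Then $\|\widehat\Psi\|=O(1)$ and $\|(H_N-i\pa_s)\widehat\Psi\|=O(1/L)$. Let $\psi\in\mathfrak H_N$ be the component of $\widehat\Psi$ with molecule $1$ unexcited, and let $\widehat\Psi_k(\omega)$ be the component with molecule $1$ in channel $k\ge1$. Put
\[
d_0=\psi,\qquad d_k=\int g(\omega)\widehat\Psi_k(\omega)\,d\omega,\qquad F_k=\ve\sum_lb_{kl}d_l .
\]
These vectors have norm $O(1)$, and the Schr\"odinger equation reads
\begin{align}
(K_{w_k}+\omega)\widehat\Psi_k(\omega)&=-g(\omega)F_k+O(1/L)\qquad\text{in }L^2(d\omega;\mathfrak H_N),\label{eqk}\\
K\psi&=\mathcal V\psi-F_0+O(1/L).\label{eq0}
\end{align}
Here $\mathcal V$ is a multiplication operator with $|\mathcal V|=O(\cN)$.

Let $\mathfrak H$ be the ultraproduct of the $\mathfrak H_N$. It is the Hilbert space of bounded sequences $v=(v_N)$ with inner product $\lim\lra{v_N,v_N'}$, modulo null sequences. Bounded sequences of operators, such as bounded functions of $K_w$, act on it.

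For an open ball $B\subset\R^3$, let $\mathcal F(B)$ be the Fock space over $L^2(B)$. A bounded number-conserving operator on $\mathcal F(B)$ acts on $\mathfrak H_N$, for large $N$, through the variables $y_j$ of the unexcited molecules $j\geq 2$ with $y_j\in B$. Finally, fix $\zeta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[0,1]$, and put $\zeta_M=\zeta(\cN/M)$ for $M\geq1$.

The goal of the section is the following estimate.

\begin{proposition}\label{spectral}
Let $A$ be a bounded operator on $\mathcal F(B)$ that commutes with the particle number and with $\sum_jy_j$. Let $v=A\zeta_M\psi$. If $\|Kv\|$ is bounded, then
\[
\lim\lra{v,(K+E)v}\ge0 .
\]
\end{proposition}

\subsection{No Emission into the Continuum}\label{sec31}
Call $v\in\mathfrak H$ \emph{passive for $K_w$} if $f(K_w)v=0$ for all $f\in C_c((-\infty,-E))$. Such vectors form a closed subspace. Let
\[
\Sigma(\la)=\mathrm{p.v.}\int_E^\infty\frac{g(\omega)^2}{\la+\omega}\,d\omega .
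\]
The function $g^2$, extended by zero, is Lipschitz and decays exponentially. Hence the principal value converges uniformly and $\Sigma\in C_0(\R)$. On $[-E,\infty)$ the function $\Sigma$ is positive and strictly decreasing. The next lemma is the familiar computation for the Friedrichs model \cite{Fri}.

\begin{lemma}\label{noflux}
For $k\ge1$, the vector $F_k$ is passive for $K_{w_k}$, and $d_k=-\Sigma(K_{w_k})F_k$ in $\mathfrak H$.
\end{lemma}

\begin{proof}
Let $1_\tau$ be the spectral projection onto $|K_{w_k}+\omega|\le\tau$. By \eqref{eqk}, $\lim\|1_\tau gF_k\|^2=O(\tau^2)$. For $\la$ in a compact set $J\subset(-\infty,-E)$ and small $\tau$, we have $\int_{|\la+\omega|\le\tau}g^2\ge c_J\tau$. So $\lim\|1_J(K_{w_k})F_k\|^2=O(\tau/c_J)$, and we let $\tau\to0$.

On the range of $1-1_\tau$ we may divide \eqref{eqk} by $K_{w_k}+\omega$. The remaining part of $d_k$ satisfies $\|\int g\,1_\tau\widehat\Psi_k\,d\omega\|=O(\sqrt\tau)$, by the Cauchy--Schwarz inequality in the spectral representation. Letting $N\to\infty$ and then $\tau\to0$ gives the formula for $d_k$.
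\end{proof}

Let $\K\subset\mathfrak H$ be the closed span of the vectors
\[
\Sigma(K_{w^n})\cdots\Sigma(K_{w^1})\psi,\qquad n\ge0,\quad w^j\in\mathscr W .
\]
Let $\sP$ be the orthogonal projection onto $\K$, and let $\ds(v)$ be the distance from $v$ to $\K$.

\begin{lemma}\label{words}
For every $w\in\mathscr W$, all vectors of $\K$ are passive for $K_w$, and $\sP$ commutes with $f(K_w)$ for all $f\in C_0(\R)$.
\end{lemma}

\begin{proof}
Fix a word $(w^1,\dots,w^n)$ and one of its chains, with coupling $\gamma_m$. Put $a_j=(-\ve\gamma_m)^{-j}d_{k^j}$ and $a_{n+1}=0$. By Lemma \ref{noflux},
\[
a_0=\psi,\qquad a_j=\Sigma(K_{w^j})\big(a_{j-1}+\ve^2\gamma_m^2a_{j+1}\big)\quad(1\le j\le n).
\]
Also $a_{n-1}$ is a nonzero multiple of $F_{k^n}$, so it is passive for $K_{w^n}$. The word occurs for arbitrarily large $m$. As $m\to\infty$, the solution of this finite linear system converges, and
\[
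a_{n-1}\to\Sigma(K_{w^{n-1}})\cdots\Sigma(K_{w^1})\psi .
\]
The last letter $w^n$ is arbitrary, so the first claim follows.

Therefore $\|f(K_w)v\|\le\sup_{[-E,\infty)}|f|\,\|v\|$ for $v\in\K$ and $f\in C_0(\R)$. By the Stone--Weierstrass theorem, polynomials in $\Sigma$ without constant term are dense in $C_0([-E,\infty))$. Since $\Sigma(K_w)$ preserves $\K$, so do $f(K_w)$ and its adjoint.
\end{proof}

\subsection{Local Rearrangements}\label{sec32}
Call a bounded sequence $v$ \emph{regular} if $\cN$ is bounded on its support and
\[
\|Kv\|^2+\|\nabla_1v\|^2+\sum_{j\ge2}\|q(y_j)^{1/2}\nabla_jv\|^2\quad\text{is bounded}.
\]
Let $\G\subset\mathfrak H$ be the closure of the regular vectors. On the support of a regular vector, every fixed ball around $x_1$ contains a bounded number of molecules. The product rule then shows that $e^{i\sn(\vp)}$ preserves regularity for real $\vp\in C_c^\infty$. Indeed, only the molecules in such a ball contribute to its commutators with $\sum\Delta_j$ and $\sum b_j$.

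For regular $v$ we have $\zeta(|K|/r)v\to v$ as $r\to\infty$. Lemma \ref{words} therefore gives
\begin{equation}\label{free}
\ds(e^{-i\tau K}v)=\ds(v),\qquad\tau\in\R .
\end{equation}

\begin{lemma}\label{phase}
For $v\in\G$ and real $\vp\in C_c(\R^3\times\{0,1\})$, we have $e^{i\sn(\vp)}v\in\G$ and $\ds(e^{i\sn(\vp)}v)=\ds(v)$.
\end{lemma}

\begin{proof}
Let $v$ be regular and $w\in\mathscr W$. Then $K_wv$ is a bounded sequence. Since $\sP$ commutes with $(K_w-i)^{-1}$,
\[
\lra{(K_w+i)v,\sP v}=\lra{(K_w+i)v,(K_w-i)^{-1}\sP(K_w-i)v}=\lra{\sP v,(K_w-i)v}.
\]
So $\lra{K_wv,\sP v}$ is real. Subtracting the case $w=0$ and using $\ve>0$, we see that $\lra{\sn(w)v,\sP v}$ is real. Applied to the regular vectors $e^{i\tau\sn(w)}v$, this gives
\[
\frac d{d\tau}\|\sP e^{i\tau\sn(w)}v\|^2=0 .
\]
The claim follows for $\vp$ in the real span of $\mathscr W$. A general $\vp$ is a uniform limit of such functions with supports in a fixed ball, and a general $v$ is a limit of regular vectors.
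\end{proof}

\begin{lemma}\label{cut}
The vector $\zeta_M\psi$ is regular and lies in $\K$. Moreover, $\|\psi-\zeta_M\psi\|^2=O(1/M)$.
\end{lemma}

\begin{proof}
The last bound follows from \eqref{palm}. Let $\cN_i$ be defined like $\cN$, but centered at molecule $i$. A cell containing a molecule with $\cN_i\le2M$ contains $O(M)$ molecules. Hence $\sum_{i\ne j}1_{\cN_i\le2M}\,q(x_j-x_i)=O(M)$ for each $j$. By symmetry and \eqref{apriori},
\[
\sum_{j\ge2}\|1_{\cN\le2M}\,q(y_j)^{1/2}\nabla_j\psi\|^2=O(M).
\]
Together with \eqref{eq0} and $|\nabla q|+|\nabla^2q|=O(q)$, this proves regularity. In particular $\psi\in\K\cap\G$.

By \eqref{palm}, $\lim\lra{\psi,|\cN-\sn(\vp)|\psi}$ is arbitrarily small for suitable truncations $\vp$ of $e^{-\lra y}$. So Lemma \ref{phase} gives $e^{i\tau\cN}\psi\in\K$. This vector is continuous in $\tau$, uniformly in $N$, and Fourier inversion gives $\zeta_M\psi\in\K$.
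\end{proof}

Next we move two molecules in opposite directions. Let $B_1,B_2$ be open balls with disjoint closures contained in $B$. Let $\varsigma:\R^3\to[0,1]$ be smooth, equal to $0$ near $\overline{B_1}\cup\overline{B_2}$, and equal to $1$ outside a compact subset of $B$. Let $f\in C_c^\infty(B_1\times B_2)$ and $z\in\R^3$ satisfy $\operatorname{supp}f+(z,-z)\subset B_1\times B_2$. Define
\[
T_z=\sum\nolimits^0_{i\ne j}\mathsf t_i^{z}\,\mathsf t_j^{-z}\,f(y_i,y_j)\prod\nolimits^0_{l\ne i,j}\varsigma(y_l),
\]
where $\mathsf t^z_i$ translates molecule $i$ by $z$, and all indices run over unexcited molecules other than $1$. At most one term contributes at each configuration, so $\|T_z\|\le\sup|f|$. The adjoint of $T_z$ has the same form.

The following proof uses the fact that a large phase, followed by a short free evolution, acts as a transport. This device comes from small-time quantum control; see Beauchard and Pozzoli \cite{BP}.

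\begin{lemma}\label{move}
For $v\in\G$ we have $T_zv\in\G$ and $\ds(T_zv)=\ds(T_0v)$.
\end{lemma}

\begin{proof}
It suffices to consider regular $v$. The vectors $v_\tau=T_{\tau z}v$, $0\le\tau\le1$, are then regular with uniform bounds. Indeed, translations commute with the Laplacians, and moving two molecules inside $B$ changes the potential energy by at most a constant times $1+\cN$. Also, $b_l$ commutes with $T_{\tau z}$ where $y_l\notin B$.

Choose a real $\vp\in C_c^\infty$ with $\vp(\cdot,1)=0$, such that $\vp(y,0)=z\cdot y$ on $B_1$, $\vp(y,0)=-z\cdot y$ on $B_2$, and $\vp(\cdot,0)$ is supported in the interior of $\{\varsigma=0\}$. Near the support of $v_\tau$ we have $\sn(\vp)=z\cdot(x_i-x_j)$, where $i$ and $j$ are the two moved molecules. There $\pa_\tau v_\tau=-z\cdot(\nabla_i-\nabla_j)v_\tau$. Hence, for $\ell\geq1$,
\[
e^{-i\ell\sn(\vp)}Ke^{i\ell\sn(\vp)}v_\tau=\ell^2|z|^2v_\tau+i\ell\pa_\tau v_\tau+r_\tau .
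\]
Here $r_\tau$ consists of $Kv_\tau$ and the change of $\ve\sum b_l$ under the conjugation. It is bounded uniformly in $N$, $\tau$ and $\ell$. Thus $\tilde v_\tau=e^{i\ell\sn(\vp)-i\ell\tau|z|^2}v_\tau$ solves $i\ell\pa_\tau\tilde v_\tau=K\tilde v_\tau$ up to a bounded error. Duhamel's formula gives
\[
\|\tilde v_1-e^{-iK/\ell}\tilde v_0\|\le \ell^{-1}\sup_\tau\|r_\tau\| .
\]
By \eqref{free} and Lemma \ref{phase}, the same bound holds for $|\ds(v_1)-\ds(v_0)|$. Let $\ell\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{spectral}}]
Let $\mathfrak M$ be the algebra of bounded number-conserving operators on $\mathcal F(B)$ that map $\K\cap\G$ into itself. For a regular vector, the reduced density matrices on $\mathcal F(B)$ have bounded particle number and bounded kinetic energy. By Rellich's theorem they are precompact in trace norm. Hence, if $A_m\to A$ strongly and boundedly on $\mathcal F(B)$, then $A_mv\to Av$ in $\mathfrak H$ for every $v\in\G$. So $\mathfrak M$ is closed under such limits. By Kaplansky's density theorem, it contains the von Neumann algebra generated by any self-adjoint subset of $\mathfrak M$.

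By Lemma \ref{phase}, $\mathfrak M$ contains $\exp(i\sum_j\vp(y_j))$ for real $\vp\in C_c(B)$. These functions separate configurations, so $\mathfrak M$ contains all bounded multiplication operators, and in particular $T_0$. By Lemma \ref{move} it contains all $T_z$.

An operator that commutes with all multiplication operators is itself a multiplication, by symmetric functions $F(y_1,\dots,y_n)$. Suppose that it also commutes with all $T_z$. Then $(\nabla_i-\nabla_j)F=0$ in the sense of distributions near every configuration of distinct points. The remaining configurations have codimension three and $F$ is bounded, so this holds in all of $B^n$. As $B^n$ is convex, $F$ depends only on $n$ and $\sum y_j$. The bicommutant theorem now gives $A\in\mathfrak M$.

By Lemma \ref{cut}, $v=A\zeta_M\psi$ lies in $\K$, so it is passive for $K=K_0$. The spectrum below $-r$ contributes at most $\|Kv\|^2/r$ to $|\lra{v,Kv}|$. Letting $r\to\infty$ completes the proof.
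\end{proof}

\section{Functional Inequalities}\label{sec4}

We now control $\wt\M_0$ by $\M_0$.

\begin{proposition}\label{FI}
If $C_1$ is large enough and $\delta_0$ is small enough, then for $t\in[0,T_0]$
\begin{equation}\label{FIeq}
\lim\int_0^t\wt\M_0\lesssim\lim\int_0^t(\M_0+\eta)+\sqrt\delta,\qquad \lim\inf_{[0,T_0]}\M_0\ge-\eta .
\end{equation}
\end{proposition}

The proof is completed at the end of Section \ref{sec43}. It uses a small parameter $\ka$ and a large dyadic length $R$. All estimates below are meant for $R$ large depending on $\ka$, and then $N\to\infty$. We fix a compact interval $\I'$ in the interior of $\I$ whose interior contains the range of $\rho$.

\subsection{Localization into Boxes}
We use the standard geometric localization; see for example \cite{Lew}. Let $Q_r$ be the open cube of side $r$ centered at $0$. Choose a smooth $\theta:\R^3\to[0,\frac\pi2]$ with $\theta=0$ on $Q_{(1-\ka^2)R}$, $\theta=\frac\pi2$ outside $Q_R$, and $|\nabla\theta|=O(\ka^{-2}R^{-1})$. Given a center $c\in\T_L$, put $\theta_j=\theta(x_j-c)$ if molecule $j$ is unexcited and $\theta_j=\frac\pi2$ otherwise. For $I\subset\{1,\dots,N\}$ let
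\[
\chi_I=\prod_{j\in I}\cos\theta_j\prod_{j\notin I}\sin\theta_j,\qquad\text{so that}\quad\sum_I\chi_I^2=1 .
\]
For a family of quadratic forms $A=(A_I)$ we write
\[
\E[A]=L^{-3}\int_{\T_L}\sum_I\lra{\chi_I\Psi(t),A_I\chi_I\Psi(t)}\,dc .
\]
Inside $\E$, the fields $\rho,u,\mu,G$ are evaluated at $(t,c/L)$.

Put $n=|I|$ and $\nu=n/R^3$. Let $c+\bar x$ be the center of mass of the molecules in $I$, and let $p_I$ be their total momentum. The forms
\begin{align*}
H_I&=\frac12\sum_{j\in I}\Big|p_j-\frac{p_I}n\Big|^2+\sum_{i<j\in I}V(x_{ij}),\\
\mathcal T_I&=-\sum_{j\in I}\Big(p_j-\frac{p_I}n\Big)\cdot G\Big(p_j-\frac{p_I}n\Big)+\sum_{i<j\in I}(Gx_{ij})\cdot\nabla V(x_{ij})
\end{align*}
act only on the relative coordinates $\xi_j=x_j-c-\bar x$. By \eqref{CV}, $\pm\mathcal T_I\lesssim H_I+n$. Set
\[
X=\frac{H_I}{R^3}-e(\nu),\qquad Y=\frac{|p_I-nu|^2}{2nR^3},\qquad Z=e(\nu)-\mu\nu+P(\rho)+\eta,
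\]
with $H_I=\mathcal T_I=Y=0$ when $n=0$. By Lemma \ref{lower}, we may add a term $O(\ka)(1+\nu^2)$ to $X$ and obtain a form $X^+$ that is nonnegative on functions supported in $c+\overline{Q_R}$. This holds for each fixed value of $\bar x$ and of the other variables. By \eqref{apriori}, $\E[\nu^2]=O(1)$.

\begin{lemma}\label{loc}
Uniformly in $t$,
\begin{align}
\M_0+\eta&=\E[X^++Y+Z]+O(\ka),\label{locM}\\
\wt\M_0&\le\E\Big[R^{-3}\mathcal T_I+\big(P(\rho)+P'(\rho)(\nu-\rho)\big)\tr G+CY\Big]+O(\ka).\label{locT}
\end{align}
Moreover, if $\eta$ is small,
\begin{equation}\label{Z}
Z\gtrsim\min\big(|\nu-\rho|^2,|\nu-\rho|\big).
\end{equation}
\end{lemma}

\begin{proof}
After summation over $I$, a one-body term in $p_j$ is evaluated on $\cos\theta_j\,\Psi$, and a pair term receives the weight $\cos^2\theta_i\cos^2\theta_j$. For unexcited molecules within the range of $V$, the integrals of these weights over $c$ equal $R^3(1+O(\ka))$. By \eqref{apriori}, derivatives of $\theta$ cost $O(\ka^{-2}R^{-1})$, and freezing the fields at $c/L$ costs $O(R/L)$. Separating the center of mass from the kinetic terms gives \eqref{locM} and \eqref{locT}.

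For $\nu\in\I$ we have $Z\ge\bar e(\nu)-\bar e(\rho)-\bar e'(\rho)(\nu-\rho)\gtrsim|\nu-\rho|^2$. Also $Z\le2\eta$ at $\nu=\rho$, and $Z$ is convex in $\nu$. So it grows linearly outside $\I$ when $\eta$ is small.
\end{proof}

The rearrangement below must preserve the center of mass, and it needs a tagged molecule nearby. We therefore introduce two cutoffs. Let $\beta=\beta(\bar x)\in[0,1]$ be smooth, equal to $1$ for $|\bar x|\le\ka R/4$ and to $0$ for $|\bar x|\ge\ka R/2$, with gradient $O(1/(\ka R))$. Let $Q'=(2R,0,0)+Q_R$, and let $n'$ be the number of unexcited molecules in $c+Q'$. Let $\iota$ be the indicator of $n'\ge\frac12R^3\min\I'$. Both $\beta$ and $\iota$ commute with $H_I$ and $\mathcal T_I$.

\begin{lemma}\label{twoblock}
We have $\lim\int_0^{T_0}\E\big[1_{\I'}(\nu)(1-\beta^2\iota)\big]dt=O(\ka)$.
\end{lemma}

\begin{proof}
Let $\varrho=\sum^0_j\delta_{x_j}$ and $\vp_R=R^{-3}\vp(\cdot/R)$. If $\vp\in C_c^\infty$ has mean zero, then $\sum_{R\text{ dyadic}}|\widehat\vp(Rk)|^2$ is bounded in $k$. By Plancherel's theorem and \eqref{apriori},
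\[
\sum_{R\text{ dyadic}}\lim\int_0^{T_0}\Lra{L^{-3}\|\vp_R*1_{Q_1}*\varrho\|_{L^2}^2}dt<\infty .
\]
Also $L^{-3}\|f*\varrho\|_{L^1}\le\|f\|_{L^1}$ for every $f$. It follows that
\[
\lim\int_0^{T_0}\Lra{L^{-3}\|\vp_R*\varrho\|_{L^1}}dt\to0\qquad(R\to\infty),
\]
first for these $\vp$, and then for every $\vp\in L^1$ of mean zero. We apply this to $y1_{Q_1}(y)$ and to the difference of $1_{Q_1}$ and a translate.

The unexcited molecules in $c+Q_R$ that do not belong to $I$ lie in the boundary layer, and their mean number is $O(\ka^2R^3)$. Hence
\[
\lim\int_0^{T_0}\E\Big[\frac{\nu|\bar x|}R+\frac{|n-n'|}{R^3}\Big]dt=O(\ka^2),
\]
and Markov's inequality finishes the proof.
\end{proof}

\subsection{Local Ground States}
For $\nu\in\I'$, let $\Omega_n$ be the set of relative configurations with all $\xi_j\in Q_{(1+2\ka)R}$. As a function of $\xi$, the vector $\beta\chi_I\Psi$ has compact support in $\Omega_n$. We realize $H_I$ on $\Omega_n$ with Dirichlet conditions and the given statistics. Let $\la_1\le\la_2\le\cdots$ be its eigenvalues, $\phi_\alpha$ its eigenfunctions, and $\Pi_\Lambda$ its spectral projection onto $[0,\Lambda]$.

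Lemma \ref{trial} provides a smooth normalized $\phi_*$, supported in $\{\xi_j\in Q_{(1-3\ka)R}\}$, with energy $\la_*$. Together with Lemma \ref{lower} it gives
\begin{equation}\label{lambda}
e(\nu)-O(\ka)\le R^{-3}\la_1\le R^{-3}\la_*\le e(\nu)+O(\ka).
\end{equation}
Put $\bar X=R^{-3}(H_I-\la_1)\ge0$.

The next proposition takes the place of the ergodic hypothesis. Its proof uses only the energy bound. It therefore holds for any $T_0$ and any compact interval $\I'\subset(0,\infty)$, whether or not a smooth Euler flow exists. The comparison with a local replacement is in the spirit of the characterization of ground states in \cite{BKR}.

\begin{proposition}\label{LGS}
Uniformly in $\Lambda$,
\[
\lim\int_0^{T_0}\E\big[1_{\I'}(\nu)\,\beta^2\iota\,\Pi_\Lambda\bar X\big]dt=O(\ve+\ka).
\]
\end{proposition}

\begin{proof}
Fix $a\in Q'$ and attach the box to the tagged molecule by setting $c=x_1-a$. Then molecule $1$ lies outside the box. For $I\subset\{2,\dots,N\}$ with $\nu\in\I'$, put
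\[
m_I=\beta\chi_I\zeta_M,\qquad v_I=m_I\psi,\qquad O_{I,\alpha}=|\phi_*\rangle\langle\phi_\alpha|,\qquad v_{n,\alpha}=\sum_{|I|=n}O_{I,\alpha}v_I .
\]
Here $O_{I,\alpha}$ acts on the relative coordinates of $I$. Individual terms are viewed in the space without symmetry constraint, where $K$ is given by the same formula.

\emph{The replacement is admissible.} On the support of $O_{I,\alpha}v_I$, the molecules of $I$ lie in $c+Q_{(1-2\ka)R}$, and all other unexcited molecules lie outside $c+Q_{(1-\ka^2)R}$. So the terms of $v_{n,\alpha}$ have disjoint supports. They are not coupled by $K$ either, because $K$ is local in the positions and changes at most one internal state, while $|I|=n$ is fixed. In particular $v_{n,\alpha}=A\zeta_M\psi$, with $A$ as in Proposition \ref{spectral} and $B$ a large ball.

The compression of $K$ to the subspace where the molecules of $I$ are unexcited is $K_I+H_I+W_I$. Here $K_I$ commutes with $O_{I,\alpha}$, and
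\[
W_I=\sum_{i\in I}\ \sum_{j\notin I,\,j\ge2}\Big((1-\sigma_j)V(x_{ij})+\ve w_{k_j}(x_{ij},0)\Big)\ge0 .
\]
Since $\zeta_M\psi$ is regular,
\begin{equation}\label{qual}
\sum_I\Big(\|Kv_I\|^2+\|W_Iv_I\|^2+\lra{v_I,H_Iv_I}\Big)\le C_{\ka,R,M}.
\end{equation}
We have $O_{I,\alpha}K_Iv_I=O_{I,\alpha}(K-W_I-\la_\alpha)v_I$, and $\phi_*$ is smooth. Hence $\|Kv_{n,\alpha}\|$ is bounded. We apply Proposition \ref{spectral} and sum over the finitely many $(n,\alpha)$ with $\nu\in\I'$ and $\la_\alpha\le\Lambda$. This gives
\begin{align}\label{balance}
\lim\sum_I\lra{v_I,\Pi_\Lambda(H_I-\la_*)v_I}\le\lim\Big(&E\|\psi\|^2+\sum_I\lra{\Pi_\Lambda v_I,(K-W_I)v_I}\\
&+\sum_{I,\alpha}\lra{O_{I,\alpha}v_I,W_IO_{I,\alpha}v_I}\Big).\notag
\end{align}

\emph{The cost of cutting out the box.} By \eqref{qual}, removing $\Pi_\Lambda$ from the middle term costs at most $C_{\ka,R,M}\Lambda^{-1/2}$. We then drop $-W_I\le0$ and use the IMS formula
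\[
\sum_I\lra{v_I,Kv_I}=\operatorname{Re}\Lra{\sum_Im_I^2\psi,K\psi}+\frac12\sum_I\lra{\psi,[m_I,[K,m_I]]\psi}.
\]
The first term on the right is $O(1)$, by \eqref{eq0} and \eqref{palm}. Let $n_c$ be the number of all molecules in $c+Q_R$. Then $\lra{\psi,n_c\psi}=O(R^3)$, again by \eqref{palm}.

The Laplacians contribute $\sum_I|\nabla m_I|^2$ to the double commutator. Counting also the dependence of $c$ on $x_1$, we have
\[
\sum_I|\nabla\chi_I|^2\le2\sum_j|\nabla\theta_j|^2=O(\ka^{-4}R^{-2})\,n_c .
\]
The gradients of $\beta$ and $\zeta_M$ are $O(1)$. The operator $\sum_I[m_I,[b_j,m_I]]$ has norm at most $4$, and it vanishes unless $x_j\in c+Q_R$. Altogether,
\[
\sum_I\lra{v_I,Kv_I}\le O(\ka^{-4}R)+O(\ve R^3).
\]

\emph{The cost of inserting $\phi_*$.} In the last term of \eqref{balance}, the part containing $V$ vanishes, because the molecules involved are at least $\ka R/2$ apart. Let $n_{I,\Box}$ and $n^1_\Box$ count the molecules of $I$ and the excited molecules in a cell. By Young's inequality, the other part of $W_I$ is at most
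\[
O(\ve)\Big(\sum_\Box n_{I,\Box}^2\Big)^{1/2}\mathcal Q,\qquad \mathcal Q=\Big(\sum_\Box e^{-\operatorname{dist}(\Box,x_1)/R}(n^1_\Box)^2\Big)^{1/2}.
\]
By \eqref{super} and \eqref{lambda}, the first square root has expectation $O(R^{3/2})$ in $\phi_*$, for any center of mass. The factor $\mathcal Q$ commutes with $O_{I,\alpha}$. By symmetry, the Cauchy--Schwarz inequality and \eqref{apriori}, $\lra{\psi,\mathcal Q\psi}=O(R^{3/2})$. So the last term of \eqref{balance} is $O(\ve R^3)$.

\emph{Conclusion.} With \eqref{lambda} we obtain
\[
\lim\sum_I\lra{v_I,\Pi_\Lambda\bar Xv_I}\le O(\ve+\ka)+C_{\ka,R,M}\Lambda^{-1/2}.
\]
The left side increases with $\Lambda$, so the last term can be deleted. For fixed $\Lambda$ the operator $\Pi_\Lambda\bar X$ is bounded, and we let $M\to\infty$. The constants do not depend on the ultrafilter or on $a$. Therefore
\[
\limsup_{N\to\infty}\sum_I\lra{\beta\chi_I\psi,\Pi_\Lambda\bar X\,\beta\chi_I\psi}=O(\ve+\ka).
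\]
Integrate over $a\in Q'$, using Fatou's lemma for bounded functions. By symmetry and $N=L^3$, the integral of the sum equals
\[
\int\vartheta(t)^2\,\E\big[n'\,1_{\I'}(\nu)\beta^2\Pi_\Lambda\bar X\big]dt .
\]
Since $|Q'|=R^3$ and $n'\gtrsim R^3\iota$, the claim follows.
\end{proof}

\subsection{Replacement of the Stress by the Pressure}\label{sec43}
For $\nu\in\I'$ put $S=R^{-3}\mathcal T_I+P(\nu)\tr G$.

\begin{lemma}\label{virial}
There is $\tau_0\gtrsim1$ such that for $0<\tau\le\tau_0$, and for $\Lambda$ large depending on $\ka$ and $R$,
\begin{equation}\label{vir}
S\le\frac C\tau\big(\Pi_\Lambda\bar X+\eta+O(\ka)\big)+C\tau+C\bar X\qquad\text{on }H_0^1(\Omega_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in H_0^1(\Omega_n)$ be normalized, let $A=1\pm\tau G$, and let $\phi_A$ be the normalization of $\phi(A^{-1}\xi_1,\dots,A^{-1}\xi_n)$. By Taylor's formula and \eqref{CV},
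\[
\lra{\phi_A,H_I\phi_A}\le\lra{\phi,\big(H_I\pm\tau\mathcal T_I+C\tau^2(H_I+n)\big)\phi}.
\]
For small $\tau$ we have $\nu/\det A\in\I$, and Lemma \ref{lower} gives
\begin{align*}
R^{-3}\lra{\phi_A,H_I\phi_A}&\ge\det A\;e\Big(\frac\nu{\det A}\Big)-O(\ka)\\
&\ge\bar e(\nu)\mp\tau P(\nu)\tr G-C\tau^2-C\eta-O(\ka).
\end{align*}
Also $R^{-3}H_I\le\bar X+\bar e(\nu)+\eta+O(\ka)$, by \eqref{lambda}. Combining these bounds,
\begin{equation}\label{vir0}
\pm S\le\frac C\tau\big(\bar X+\eta+O(\ka)\big)+C\tau .
\end{equation}
In particular, taking $\tau=\tau_0$, we get $\pm S\lesssim\bar X+1$.

Now split $\phi=f_0+f_1+f_2$ according to the spectral sets $\{\bar X\le1\}$, $\{\bar X>1,\ H_I\le\Lambda\}$ and $\{H_I>\Lambda\}$. We apply \eqref{vir0} to $f_0+f_1=\Pi_\Lambda\phi$. The bound $\pm S\lesssim\bar X+1$ gives
\[
|\lra{f_1,Sf_2}|+|\lra{f_2,Sf_2}|\lesssim\lra{\phi,\bar X\phi}.
\]
Finally, $Sf_0$ lies in a bounded subset of a finite-dimensional subspace of $H^{-1}(\Omega_n)$, and $1-\Pi_\Lambda\to0$ strongly on $H^{-1}(\Omega_n)$. So for large $\Lambda$,
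\[
|\lra{f_0,Sf_2}|\le\ka+\lra{\phi,\bar X\phi}.
\]
This holds uniformly in $G$ and in the finitely many values of $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{FI}}]
The lower bound follows from \eqref{locM} by letting $\ka\to0$. For the first inequality we split the expectation in \eqref{locT} into three parts.

If $\nu\notin\I'$, then $1+\nu\lesssim Z$ by \eqref{Z}, and $R^{-3}H_I\le X^++Z+\mu\nu-P(\rho)$. So the integrand is at most $C(X^++Y+Z)$.

If $\nu\in\I'$, then by Taylor's formula and \eqref{Z} the integrand is at most $S+C(Y+Z)$. On the part weighted by $1-\beta^2\iota$ we use $S\lesssim X^++1$ and Lemma \ref{twoblock}.

On the part weighted by $\beta^2\iota$ we use Lemma \ref{virial}, the bound $\bar X\le X^++O(\ka)$, and Proposition \ref{LGS}.

Adding the three parts and using \eqref{locM}, we arrive at
\[
\lim\int_0^t\wt\M_0\lesssim\lim\int_0^t(\M_0+\eta)+\frac{\eta+O(\ve)+O(\ka)}\tau+\tau .
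\]
Let $\ka\to0$, choose $C_1$ larger than the constant in $O(\ve)$, and take $\tau=\sqrt\delta\le\tau_0$.
\end{proof}

\section{Convergence of Quantum Densities}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $m(t)=\lim\M(t)$. The convergence is uniform, since $\M$ is uniformly Lipschitz. We enlarge $C_1$ so that it also dominates the $O(\ve)$ terms in \eqref{split}. Then \eqref{split} and Proposition \ref{FI} give
\[
0\le m(t)+\delta\le m(0)+C\int_0^t(m+\delta)+C\sqrt\delta .
\]
By Gronwall's inequality,
\begin{equation}\label{gron}
\lim\sup_{[0,T_0]}|\M(t)|\le C\big(\lim|\M(0)|+\sqrt\delta\big).
\end{equation}
The ultrafilter was arbitrary, so \eqref{mainM} follows.

Put $\mathcal A=m_0+\sqrt\delta$. By \eqref{split} and \eqref{locM}, uniformly in $t$ and for large $N$,
\[
\E[Y+Z]+\M_1\le C\mathcal A+O(\ka).
\]
In the rest of the proof, constants in $O(\ka)$ may depend on $\vp$.

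\smallskip\noindent\textbf{Convergence of the mass density.}
The excited molecules contribute at most $\min(1,C\M_1)$. For the others we localize as in Lemma \ref{loc}. This gives
\[
\Big|\int\vp(\rho_N-\rho)\Big|\le\E|\nu-\rho|+C\sqrt{\M_1}+O(\ka).
\]
By \eqref{Z} and $\E|\nu-\rho|\le2$, we have $\E|\nu-\rho|\lesssim\E[Z]^{1/2}$.

\smallskip\noindent\textbf{Convergence of the momentum density.}
We have $\int\vp(J_N-\rho_Nu)=N^{-1}\operatorname{Re}\lra{\sum_j\vp_jD_j}$. The same localization and the Cauchy--Schwarz inequality give
\begin{align*}
\Big|\int\vp(J_N-\rho_Nu)\Big|&\le\Big|\E\Big[\vp\,\frac{p_I-nu}{R^3}\Big]\Big|+C\sqrt{\M_1}+O(\ka)\\
&\le\big(2\E[Y]\big)^{1/2}+C\sqrt{\M_1}+O(\ka).
\end{align*}
The term $\int\vp u(\rho_N-\rho)$ is covered by the previous step. Letting $\ka\to0$ proves \eqref{maindens}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The iterated limit in $(i)$ is Theorem \ref{main} with $\eta=m_0=0$. For the single limit, note that \eqref{gron} holds for every sequence of data satisfying $(b)$. So for each small $\ve$ there is $N_0(\ve)$ such that
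\[
\sup_{[0,T_0]}|\M(t)|\le C\big(|\M(0)|+2\sqrt{C_1\ve}\big)
\]
for all such data with $N\ge N_0(\ve)$. Take $\ve_N\to0$ with $N\ge N_0(\ve_N)$. The passage from $\M$ to the densities is uniform in $\ve$, so the convergence follows.

For $(ii)$, take the free Fermi energy $\bar e=\frac3{10}(6\pi^2)^{2/3}\rho^{5/3}$. Since $V\geq0$ we have $e\ge\bar e$, and the free ground state as a trial function gives $\eta=O(\la)$. The constants $C$ and $\delta_0$ do not depend on $\la$, so the claim follows from Theorem \ref{main}.
\end{proof}

\appendix

\section{Ground State Energy Estimates}\label{app}

Let $E_n(Q_r)$ be the Dirichlet ground state energy of $H^0_n$ in $Q_r$, with the given statistics. We use the following standard consequences of subadditivity \cite{Rue}. The ratio $r^{-3}E_n(Q_r)$ converges to a limit $e(\rho)$ whenever $r\to\infty$ and $n/r^3\to\rho$. The function $e$ is convex, $e(0)=0$, and $0\le e(\rho)=O(1+\rho^2)$. Hence its one-sided derivatives are $O(1+\rho)$. As before, $\nu=n/R^3$ and $R$ is large depending on $\ka$.

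\begin{lemma}\label{lower}
Let $|A-1|\le\frac12$ and $R\le r\le(1+2\ka)R$. Let $\phi(\xi)$ be a normalized $H^1$ function of the relative coordinates of $n$ particles, with the given statistics. Suppose that on its support all $\xi_j$ lie in a fixed translate of $A\overline{Q_r}$. Then
\[
R^{-3}\lra{\phi,H_I\phi}\ge\det A\;e\Big(\frac\nu{\det A}\Big)-O(\ka)(1+\nu^2).
\]
\end{lemma}

\begin{proof}
Multiply $\phi$ by a fixed smooth function of the center of mass supported in the unit ball, and normalize. This adds $O(1)$ to the energy. The resulting state is supported in a parallelepiped of volume $\mathsf v=\det A\,(r+O(1))^3$, and its distance from the boundary exceeds the range of $V$. Tile a large cube with translates of this parallelepiped, and place a copy of the state in each. This gives $\mathsf v\,e(n/\mathsf v)\le\lra{\phi,H_I\phi}+O(1)$. Finally $\mathsf v=R^3\det A\,(1+O(\ka))$, and we use the bounds on $e$ and its derivatives.
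\end{proof}

\begin{lemma}\label{trial}
For $\nu\in\I'$ there is a smooth normalized $\phi_*(\xi)$ with the given statistics, compactly supported in $\{\xi_j\in Q_{(1-3\ka)R}\}$, such that $\lra{\phi_*,H_I\phi_*}\le R^3(e(\nu)+O(\ka))$.
\end{lemma}

\begin{proof}
Divide $Q_{(1-4\ka)R}$ into $k^3$ equal cubes, where $k=\lceil10/\ka\rceil$, and separate them by corridors wider than the range of $V$. Distribute the $n$ particles as evenly as possible. Take a smooth compactly supported almost ground state in each cube, and (anti)symmetrize the product. Its energy is at most $R^3(e(\nu)+O(\ka))$. On its support, the center of mass is within $R/k+Rk^3/n<\ka R/2$ of the origin. For some value of the center of mass, the normalized restriction has relative energy at most the total energy. We take this restriction as $\phi_*$.
\end{proof}

\begin{lemma}\label{data}
There are normalized data with no excited molecules, independent of $\ve$, such that $\lra{H_N}/N$ is bounded and $\M(0)\to\int(e-\bar e)(\rho(0,x))\,dx$.
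\end{lemma}

\begin{proof}
Divide $\T_L$ into cubes $Q$ of side $r$, with $1\ll r\ll L$, and leave corridors as above. In each cube put $N\int_{Q/L}\rho(0,x)\,dx$ molecules, rounded so that the total is $N$. Take the Dirichlet ground state multiplied by $\exp(iu_Q\cdot\sum_jx_j)$, where $u_Q$ is the initial velocity at the center of $Q/L$, and (anti)symmetrize the product. The $\ve$-terms of \eqref{H} have zero expectation in this state. Hence $\M(0)\to\int(e(\rho)-\mu\rho+P(\rho))$, which is the stated limit.
\end{proof}

\end{document}
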